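\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\dist}{dist}

\title[Weighted exact approximation: a short proof]{A short proof of the dimension theorem for weighted exactly approximable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandi and Fregoli proved that, in weighted simultaneous approximation, prescribing the exact order of approximation does not lower the Hausdorff dimension. We give a short proof of their theorem, based on a count of pairs of fractions on the real line. It applies to all non-increasing approximating functions with values in $(0,1]$ whose product is summable.
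\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\bs w=(w_1,\dots,w_d)$ be a \emph{weight vector}, meaning that $0<w_1\le\dots\le w_d$ and $w_1+\dots+w_d=1$, and write $\|\bs x\|_{\bs w}:=\max_i|x_i|^{1/w_i}$ for $\bs x\in\R^d$. Given $\tau>1$ and $c>0$, put
\[
W_{\bs w}(c,\tau):=\big\{\bs x\in[0,1)^d:\|q\bs x-\bs p\|_{\bs w}<cq^{-\tau}\text{ for infinitely many }(\bs p,q)\in\Z^d\times\N\big\}.
\]
The Hausdorff dimension of $W_{\bs w}(\tau):=W_{\bs w}(1,\tau)$ is known from \cite{Ryn98}.

\begin{theorem}[Rynne]\label{thm:rynne}
If $\bs w$ is a weight vector and $\tau>1$, then
\[
\dimH W_{\bs w}(\tau)=\min_{1\le k\le d}\frac{d+1+\tau\sum_{i=1}^k(w_k-w_i)}{1+\tau w_k}.
\]
\end{theorem}

The \emph{exactly approximable} vectors are those for which the constant $1$ cannot be lowered. They form the set
\[
E_{\bs w}(\tau):=W_{\bs w}(\tau)\setminus\bigcup_{0<c<1}W_{\bs w}(c,\tau).
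\]
Sets of this kind go back to Jarn\'ik \cite{Jar31}. On the real line their dimension was found by Bugeaud \cite{Bug03}, and for more general approximating functions by Bugeaud and Moreira \cite{BM11}. For equal weights in $\R^d$, Fregoli \cite{Fre24} treated large $\tau$, and Bandi and de Saxc\'e \cite{BdS25} treated all $\tau>1$. He, Li and Wang \cite{HLW26a} have since extended the equal-weight result to inhomogeneous systems of linear forms. For arbitrary weights, the answer is \cite[Theorem 2]{BF26}.

\begin{theorem}[Bandi--Fregoli]\label{thm:main}
If $\bs w$ is a weight vector and $\tau>1$, then
\[
\dimH E_{\bs w}(\tau)=\dimH W_{\bs w}(\tau).
\]
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{thm:main}. Power functions play no special role in the argument, so we work with a tuple $\bs\psi=(\psi_1,\dots,\psi_d)$ of functions $\N\to(0,1]$. For $0<c\le1$ and $q\in\N$ define the open set
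\[
A_q(c):=\{\bs x\in\R^d:\dist(qx_i,\Z)<c\psi_i(q)\text{ for }i=1,\dots,d\}.
\]
Let $W(c\bs\psi)$ be the set of points of $[0,1)^d$ that lie in $A_q(c)$ for infinitely many $q$, and let $E(\bs\psi):=W(\bs\psi)\setminus\bigcup_{0<c<1}W(c\bs\psi)$.

\begin{theorem}\label{thm:general}
Let $\psi_1,\dots,\psi_d:\N\to(0,1]$ be non-increasing, and suppose that
\begin{equation}\label{eq:sum}
\sum_{q=1}^\infty\psi_1(q)\dotsm\psi_d(q)<\infty.
\end{equation}
Then $\dimH E(\bs\psi)=\dimH W(\bs\psi)$.
\end{theorem}

To deduce Theorem \ref{thm:main}, take $\psi_i(q)=q^{-\tau w_i}$. The series in \eqref{eq:sum} is then $\sum q^{-\tau}$. Moreover, $W(\bs\psi)=W_{\bs w}(\tau)$, and $W(c\bs\psi)\subseteq W_{\bs w}(c,\tau)\subseteq W(c^{w_1}\bs\psi)$ for $0<c<1$. Hence $E(\bs\psi)=E_{\bs w}(\tau)$.

\medskip

Only the lower bound for $\dimH E(\bs\psi)$ needs proof. We shall construct a non-zero measure $\rho$ of finite energy on $W(\bs\psi)$ such that $\sum_s\rho(A_s(c))<\infty$ for each $c<1$. By the Borel--Cantelli lemma, $\rho$-almost every point is then exactly approximable, so no unwanted approximations have to be removed by hand. The measure is built from uniform measures on boxes placed next to the rational points with a given prime denominator. These are product measures, and the sets on which we evaluate them are products too. The weights therefore do not interact, and a single one-dimensional estimate (Lemma \ref{lem:key}) serves for both the Borel--Cantelli sum and the energy.

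This replaces the Cantor construction of \cite{BF26}, with its auxiliary weight, successive minima, simplex lemma and four regimes. It also avoids the final minimisation there, because we compare the two dimensions without computing either. In particular, Theorem \ref{thm:rynne} is not used; it is recovered in the closing remark.

Several ingredients come from earlier work. Multiplying densities that are averaged over prime denominators is Kaufman's construction \cite{Kau81}. Fraser and Wheeler \cite{FW23} adapted it to exact approximation on the line, using intervals placed to one side of each rational; see also \cite{HLW26b} on the Fourier dimension of exact sets. The closest argument for Hausdorff dimension is that of He, Li and Wang \cite{HLW26a}. They use one-sided cubes with prime denominators and control, on average, the total mass of the neighbourhoods to be avoided. They then build a Cantor set, discarding cubes for several ranges of denominators and arranging that the survivors are well separated. Neither step is needed here. Lemma \ref{lem:count} is the count behind the overlap estimate of Duffin and Schaeffer \cite{DS41}. The use of measures of bounded energy that converge to Lebesgue measure follows Persson and Reeve \cite{PR15}.

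\medskip

\textbf{Notation}: We write $|\cdot|$ for the maximum norm, $B(\bs x,r)$ for its open balls, and
\[
\Delta_r:=\{(\bs x,\bs y)\in\R^d\times\R^d:|\bs x-\bs y|<r\}.
\]
A \emph{measure} is a finite Borel measure carried by the closed unit cube, and $\|\mu\|$ is its total mass. Lebesgue measure on $[0,1]^d$ is denoted by $\lambda$. A \emph{step function} is a finite linear combination of indicator functions of products of intervals. From now on $\bs\psi$ is as in Theorem \ref{thm:general}, and
\[
\ell_i(q):=\psi_i(q)/q.
\]
Thus $\ell_i$ is decreasing and $\ell_i(q)\le1/q$. The constants implied by $\ll$ depend only on $d$ and on the parameter $c$.

\section{Auxiliary Results}

\noindent
We use three textbook facts. The first is Chebyshev's estimate (see \cite[Chapter XXII]{HW08}): for $Q\ge2$, the set $\mc P_Q$ of primes in $(Q/2,Q]$ satisfies
\begin{equation}\label{eq:cheb}
\#\mc P_Q\gg Q/\log Q.
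\end{equation}

The second is the energy criterion. For $u>0$, the \emph{$u$-energy} of a measure $\mu$ is
\begin{equation}\label{eq:energy}
I_u(\mu):=\iint\frac{d\mu(\bs x)\,d\mu(\bs y)}{|\bs x-\bs y|^u}=u\int_0^\infty(\mu\times\mu)(\Delta_r)\,\frac{dr}{r^{u+1}}.
\end{equation}
If $I_u(\mu)<\infty$, then every Borel set $F$ with $\mu(F)>0$ has $\dimH F\ge u$. This is \cite[Theorem 4.13]{Fal14}, applied to a compact subset of $F$ of positive measure.

The third concerns weak convergence (see \cite[Sections 2 and 5]{Bil99}). A sequence of measures of bounded mass has a weakly convergent subsequence. If $\mu_n\to\mu$ weakly, then $\mu_n\times\mu_n\to\mu\times\mu$ weakly, $\mu(U)\le\liminf\mu_n(U)$ for every open set $U$, and $\int f\,d\mu_n\to\int f\,d\mu$ for every bounded Borel function $f$ that is continuous $\mu$-almost everywhere.

\medskip

\noindent
We next count pairs of nearby fractions.

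\begin{lemma}\label{lem:count}
Let $q,s\in\N$ and $\delta>0$. There are at most $2qs\delta$ pairs of integers $(p,m)$ with $1\le p\le q$ and $0<|p/q-m/s|<\delta$.
\end{lemma}

\begin{proof}
Let $h=\gcd(q,s)$. The integer $ps-mq$ is a non-zero multiple of $h$ of absolute value less than $qs\delta$, so it takes at most $2qs\delta/h$ values. Each value determines $p$ modulo $q/h$, and hence arises from at most $h$ pairs.
\end{proof}

\noindent
The following lemma is the only information about $\dimH W(\bs\psi)$ that we need. Put
\[
N_Q(r):=Q^d\prod_{i=1}^d\left(1+\frac{\ell_i(Q)}{r}\right).
\]

\begin{lemma}\label{lem:scales}
If $0<t<\dimH W(\bs\psi)$, then there is an infinite set $\mc Q$ of integers $Q\ge2$ such that
\begin{equation}\label{eq:scales}
\frac{1}{N_Q(r)}\le\#\mc P_Q\cdot r^t\qquad\text{for all }Q\in\mc Q\text{ and }0<r\le\frac1Q.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for every large $Q$ there is $r_Q\in(0,1/Q]$ with $N_Q(r_Q)r_Q^t<1/\#\mc P_Q$. The set $A_Q(1)\cap[0,1)^d$ is contained in $(Q+1)^d$ boxes with sides $2\ell_1(Q),\dots,2\ell_d(Q)$. It can therefore be covered by at most $4^dN_Q(r_Q)$ cubes of side $r_Q$. For each large $Q_0$, the cubes with $Q\ge Q_0$ cover $W(\bs\psi)$. For any $\varepsilon>0$, \eqref{eq:cheb} gives
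\[
\sum_{Q\ge Q_0}N_Q(r_Q)\,r_Q^{t+\varepsilon}\ll\sum_{Q\ge Q_0}\frac{\log Q}{Q^{1+\varepsilon}}\longrightarrow0\qquad(Q_0\to\infty).
\]
Hence $\dimH W(\bs\psi)\le t$, a contradiction.
\end{proof}

\section{Construction of the Measures}\label{sec:measures}

\noindent
Fix a number $t\in(0,d)$ and an infinite set $\mc Q$ for which \eqref{eq:scales} holds. In this section we also fix $c\in(0,1)$.

\subsection{A one-dimensional estimate}
We work in a single coordinate and omit the index $i$. For a prime $q$ and $1\le p\le q-1$, let
\[
J_{p,q}:=\frac pq+\left[c\,\ell(q),\ \frac{1+c}{2}\,\ell(q)\right]\subset\left(\frac pq,\frac{p+1}{q}\right).
\]
Let $\nu_q$ be the uniform probability measure on $J_{1,q}\cup\dots\cup J_{q-1,q}$. Each of these intervals has mass $1/(q-1)$ and length $(1-c)\ell(q)/2$. Hence, for all $x\in\R$ and $r>0$,
\begin{equation}\label{eq:one}
\nu_q\big(J_{p,q}\cap B(x,r)\big)\ll\frac1q\min\left\{1,\frac{r}{\ell(q)}\right\}\ll\frac{r}{q\,(r+\ell(q))}.
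\end{equation}

\begin{lemma}\label{lem:key}
Let $q$ be prime, $s\in\N$ and $r>0$. If $q\nmid s$, or if $r\le c\,\ell(s)$, then
\[
\sum_{m\in\Z}\nu_q\big(B(m/s,r)\big)\ll sr.
\]
\end{lemma}

\begin{proof}
Suppose that $J_{p,q}$ meets $B(m/s,r)$. Then $|p/q-m/s|<r+\ell(q)$. We claim that $p/q\ne m/s$. Since $p/q$ is in lowest terms, equality would force $q\mid s$, and so $r\le c\,\ell(s)\le c\,\ell(q)$. This is impossible, because $J_{p,q}$ is disjoint from $B(p/q,c\,\ell(q))$.

By Lemma \ref{lem:count}, there are thus at most $2qs(r+\ell(q))$ such pairs $(p,m)$. Multiplying this by the bound \eqref{eq:one} gives the result.
\end{proof}

\subsection{Properties of the measures}
Write $\nu_{q,i}$ for the measure just defined in the $i$-th coordinate. For a prime $q$ and for $Q\in\mc Q$, set
\[
\sigma_q:=\nu_{q,1}\times\dots\times\nu_{q,d},\qquad\mu_{Q,c}:=\frac{1}{\#\mc P_Q}\sum_{q\in\mc P_Q}\sigma_q.
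\]
Then $\mu_{Q,c}$ is a probability measure, and its density $F_{Q,c}$ is a step function.

\begin{proposition}\label{prop:measures}
The measures $\mu_{Q,c}$, $Q\in\mc Q$, have the following properties.
\begin{enumerate}[label=\textup{(M\arabic*)},ref=M\arabic*]
\item\label{M1} The support of $\mu_{Q,c}$ is a compact subset of $(0,1)^d\cap\bigcup_{q\in\mc P_Q}A_q(1)$.
\item\label{M2} $\mu_{Q,c}\to\lambda$ weakly as $Q\to\infty$.
\item\label{M3} $\mu_{Q,c}(A_s(c))\ll\psi_1(s)\dotsm\psi_d(s)$ for all $s\in\N$.
\item\label{M4} $(\mu_{Q,c}\times\mu_{Q,c})(\Delta_r)\ll\min\{r^t,1\}$ for all $r>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property \eqref{M1} holds because $(1+c)/2<1$.

The measure $\sigma_q$ gives equal mass to the $(q-1)^d$ cubes of side $1/q$ that tile $[1/q,1]^d$. Comparison with Riemann sums shows that $\sigma_q\to\lambda$ weakly as $q\to\infty$, and \eqref{M2} follows.

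The set $A_s(c)$ is the product over $i$ of the sets $\bigcup_mB(m/s,c\,\ell_i(s))$. By Lemma \ref{lem:key}, the $i$-th factor has $\nu_{q,i}$-measure $\ll s\,\ell_i(s)=\psi_i(s)$. This proves \eqref{M3}.

For \eqref{M4} we may assume that $r\le1$, so that $r^d\le r^t$. We estimate $(\sigma_q\times\sigma_s)(\Delta_r)$ for $q,s\in\mc P_Q$.

Suppose first that $q\ne s$, and consider one coordinate. The ball $B(x,r)$ can meet $J_{m,s}$ only if $x\in B(m/s,r+\ell(s))$. Applying \eqref{eq:one} to $\nu_s$, and then Lemma \ref{lem:key} with $q\nmid s$, we get
\[
\int\nu_s\big(B(x,r)\big)\,d\nu_q(x)\ll\frac{r}{s\,(r+\ell(s))}\sum_{m\in\Z}\nu_q\big(B(m/s,r+\ell(s))\big)\ll r.
\]
Taking the product over the coordinates gives $(\sigma_q\times\sigma_s)(\Delta_r)\ll r^d\le r^t$.

Suppose now that $q=s$. An interval of length $2r$ meets at most $2qr+2$ of the intervals $J_{p,q}$. Since $Q/2<q\le Q$ and $\ell_i(q)\ge\ell_i(Q)$, \eqref{eq:one} gives
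\[
(\sigma_q\times\sigma_q)(\Delta_r)\le\sup_{\bs x}\sigma_q\big(B(\bs x,r)\big)\ll\prod_{i=1}^d\frac{(1+Qr)\,r}{Q\,(r+\ell_i(Q))}=\frac{(1+Qr)^d}{N_Q(r)}.
\]
If $r>1/Q$, the right-hand side is $\ll r^d$, because $N_Q(r)\ge Q^d$. If $r\le1/Q$, we apply \eqref{eq:scales}. In both cases it is $\ll\#\mc P_Q\cdot r^t$.

There are only $\#\mc P_Q$ pairs with $q=s$. The sum over all pairs $(q,s)$ is therefore $\ll(\#\mc P_Q)^2r^t$, which is \eqref{M4}.
\end{proof}

\section{Hausdorff Dimension of $E(\bs\psi)$}\label{sec:dim}

\noindent
Fix $u\in(0,t)$. For a measure $\mu$ and $0<b<1$, put
\[
S_b(\mu):=\sum_{s=1}^\infty\mu(A_s(b)).
\]

\subsection{Stability}
We first show that, for large $Q$, multiplying a density by $F_{Q,c}$ has little effect on the mass, on the energy, and on the sums $S_b$ with $b\le c$.

\begin{lemma}\label{lem:stable}
Let $g\ge0$ be a step function and let $0<b\le c<1$. As $Q\to\infty$ in $\mc Q$,
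\[
\|g\mu_{Q,c}\|\to\|g\lambda\|,\qquad S_b(g\mu_{Q,c})\to S_b(g\lambda),\qquad I_u(g\mu_{Q,c})\to I_u(g\lambda),
\]
and the three limits are finite.
\end{lemma}

\begin{proof}
For fixed $s$ and $r$, the functions $g$, $g\mathbf 1_{A_s(b)}$ and $g(\bs x)g(\bs y)\mathbf 1_{\Delta_r}(\bs x,\bs y)$ are bounded, and continuous outside a Lebesgue null set. By \eqref{M2}, the mass therefore converges as stated. So does each term of the series $S_b$, and so does the integrand on the right of \eqref{eq:energy}. By \eqref{M3}, \eqref{M4} and the inclusion $A_s(b)\subseteq A_s(c)$, we have, uniformly in $Q$,
\begin{align*}
(g\mu_{Q,c})(A_s(b))&\ll(\sup g)\,\psi_1(s)\dotsm\psi_d(s),\\
(g\mu_{Q,c}\times g\mu_{Q,c})(\Delta_r)&\ll(\sup g)^2\min\{r^t,1\}.
\end{align*}
The first bound is summable by \eqref{eq:sum}. The second is integrable against $r^{-u-1}\,dr$, since $0<u<t$. The lemma follows by dominated convergence.
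\end{proof}

\subsection{Conclusion}
Let $c_k:=1-2^{-k}$. We define step functions $g_k$ and measures $\rho_k:=g_k\lambda$ by
\[
g_0:=\mathbf 1_{[0,1]^d},\qquad g_k:=g_{k-1}F_{Q_k,c_k}\quad(k\ge1),
\]
so that $\rho_k=g_{k-1}\mu_{Q_k,c_k}$. Here, using Lemma \ref{lem:stable}, we choose $Q_k\in\mc Q$ with $Q_k\ge k$ so large that each of the finitely many quantities
\[
\|\cdot\|,\quad I_u,\quad S_{c_1},\ \dots,\ S_{c_k}
\]
changes by at most $2^{-k-1}$ when $\rho_{k-1}$ is replaced by $\rho_k$. Then, for all $k\ge j\ge1$,
\[
\tfrac12\le\|\rho_k\|\le\tfrac32,\qquad I_u(\rho_k)\le I_u(\lambda)+1<\infty,\qquad S_{c_j}(\rho_k)\le S_{c_j}(\rho_{j-1})+1<\infty.
\]
Let $\rho$ be the weak limit of a subsequence of $(\rho_k)$. It has mass at least $1/2$. As the sets $\Delta_r$ and $A_s(c_j)$ are open, Fatou's lemma gives
\[
I_u(\rho)<\infty\qquad\text{and}\qquad S_{c_j}(\rho)<\infty\quad\text{for all }j.
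\]

Let $K_j$ be the support of $\mu_{Q_j,c_j}$. This closed set carries $\rho_k$ for all $k\ge j$, so it carries $\rho$. Thus $\rho$ is carried by $\bigcap_jK_j$, which lies in $W(\bs\psi)$ by \eqref{M1}, since $Q_j\to\infty$. On the other hand, the Borel--Cantelli lemma gives $\rho(W(c_j\bs\psi))=0$ for every $j$. Hence the Borel set
\[
E(\bs\psi)=W(\bs\psi)\setminus\bigcup_{j\ge1}W(c_j\bs\psi)
\]
has full $\rho$-measure, and the energy criterion yields $\dimH E(\bs\psi)\ge u$.

By Lemma \ref{lem:scales}, this applies whenever $0<u<t<\dimH W(\bs\psi)$. Therefore $\dimH E(\bs\psi)\ge\dimH W(\bs\psi)$. The reverse inequality follows from $E(\bs\psi)\subseteq W(\bs\psi)$. This proves Theorem \ref{thm:general}, and with it Theorem \ref{thm:main}.\qed

\begin{remark}
The argument also gives the value of the dimension. For $\psi_i(q)=q^{-\tau w_i}$ and $r=Q^{-v}$ with $v\ge1$, the quantity $QN_Q(r)$ lies between $r^{-f(v)}$ and $2^dr^{-f(v)}$, where
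\[
f(v):=\frac1v\Big(d+1+\sum_{i=1}^d\max\{v-1-\tau w_i,0\}\Big).
\]
The function $f$ is monotone between consecutive points $1+\tau w_k$. It decreases before the first of them and equals $d-(\tau-1)/v$ after the last. Its minimum $D$ is therefore the number in Theorem \ref{thm:rynne}, and $D<d$. For $0<t<D$, \eqref{eq:cheb} shows that the inequality in \eqref{eq:scales} holds for all large $Q$. Sections \ref{sec:measures} and \ref{sec:dim} then give $\dimH E_{\bs w}(\tau)\ge D$. The cover in the proof of Lemma \ref{lem:scales}, taken with $r_Q=Q^{-v}$ and $f(v)=D$, gives $\dimH W_{\bs w}(\tau)\le D$.
\end{remark}

\end{document}
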